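\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Sharp entropic Gr\"unbaum inequalities on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be exponentially distributed on a convex cone in $\R^n$, and condition $X$ on a half-space whose boundary passes through $\E X$. In every dimension, we find the largest possible loss of R\'enyi entropy for each order $\alpha\le1$ and the largest possible gain for each order $\alpha\ge1$. Both are attained only when the cutting hyperplane is a level set of the density. For the orthant and $\alpha=1$, this answers a question of Fradelizi, Gavalakis and Rapaport. The proof combines localization with a differential equation for weighted sums of gamma variables.

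For arbitrary log-concave vectors, we obtain the sharp upper bound for min-entropy in every dimension, and the optimal dimension-free constants in the complementary ranges of $\alpha$.
\end{abstract}

\section{Introduction and main results}

Let $X$ be a random vector in $\R^n$ with log-concave density $f$. Call a closed half-space $H$ \emph{central} if $\E X\in\partial H$, and write $X_H$ for $X$ conditioned on $\{X\in H\}$. By the functional form of Gr\"unbaum's inequality \cite{Gru,LV}, every central half-space satisfies
\begin{equation}\label{gru}
\frac1e\le \PP(X\in H)\le 1-\frac1e .
\end{equation}
Fradelizi, Gavalakis and Rapaport \cite{FGR} initiated the study of the corresponding problem for the R\'enyi entropies
\[
h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha ,
\]
with the limiting cases $h=h_1=-\int f\log f$ and $h_\infty=-\log\|f\|_\infty$. On the line they proved that $h_\alpha(X_H)\le h_\alpha(X)$ for all $\alpha$, and found the sharp reverse inequalities for $\alpha=1$ and $\alpha=\infty$.

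They also observed that in $\R^n$ a central cut can raise or lower the entropy of a product of exponentials by about $\sqrt{2n/\pi}$, and they posed two questions. Question 3 of \cite{FGR} asks for the best constants over all log-concave vectors, with the product exponential as the expected extremizer. Question 4 asks whether, for the product exponential itself, the extremal cuts are those orthogonal to the main diagonal.

We answer the second question in every dimension, and we do so for all convex cones and for R\'enyi entropies. Say that $X$ is \emph{exponential on a cone} if its density is proportional to $e^{-\ell}\mathbf 1_C$, where $C\subset\R^n$ is a closed convex cone with non-empty interior and $\ell$ is a linear functional that is positive on $C\setminus\{0\}$. Then $\ell(X)$ has the gamma distribution of shape $n$, for which we write
\[
\gamma(t)=\frac{t^{n-1}e^{-t}}{(n-1)!},\qquad P(t)=\int_0^t\gamma,\qquad Q(t)=1-P(t).
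\]
Define
\[
c_{n,\alpha}=\frac{\alpha\log P(n)-\log P(\alpha n)}{1-\alpha},\qquad
C_{n,\alpha}=\frac{\alpha\log Q(n)-\log Q(\alpha n)}{\alpha-1},
\]
with the limiting values
\[
c_{n,1}=\frac{n\gamma(n)}{P(n)}-\log P(n),\quad
C_{n,1}=\frac{n\gamma(n)}{Q(n)}+\log Q(n),\quad
C_{n,\infty}=\log\sum_{k=0}^{n-1}\frac{n^k}{k!}.
\]

\begin{theorem}\label{main}
Let $n\ge2$, let $X$ be exponential on a cone in $\R^n$, and let $H$ be a central half-space. For $\alpha\in(0,1]$,
\begin{equation}\label{lower}
h_\alpha(X_H)\ge h_\alpha(X)-c_{n,\alpha},
\end{equation}
with equality if and only if $H=\{\ell\le n\}$. For $\alpha\in[1,\infty]$,
\begin{equation}\label{upper}
h_\alpha(X_H)\le h_\alpha(X)+C_{n,\alpha},
\end{equation}
with equality if and only if $H=\{\ell\ge n\}$.
\end{theorem}

At $n=1$ the formulas give $c_{1,1}=\frac e{e-1}-\log(e-1)$ and $C_{1,\alpha}=0$, the constants of \cite{FGR}. Both $c_{n,1}$ and $C_{n,1}$ are asymptotic to $\sqrt{2n/\pi}$. The choice $C=\R_+^n$, $\ell(x)=\sum x_i$ and $\alpha=1$ settles \cite[Question 4]{FGR}.

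\begin{corollary}
Let $X=(E_1-1,\dots,E_n-1)$, where the $E_i$ are independent standard exponentials. On the unit sphere, the function $\theta\mapsto h(X\mid\langle X,\theta\rangle\le0)$ has its unique minimum at $n^{-1/2}(1,\dots,1)$ and its unique maximum at $-n^{-1/2}(1,\dots,1)$.
\end{corollary}

Our second result is more elementary and applies to all log-concave vectors.

\begin{theorem}\label{general}
Let $X$ have a log-concave density on $\R^n$ and let $H$ be a central half-space. Then
\begin{equation}\label{minent}
h_\infty(X_H)\le h_\infty(X)+C_{n,\infty},
\end{equation}
and this is sharp for every $n$. Furthermore,
\begin{align}
h_\alpha(X_H)&\ge h_\alpha(X)-\frac{\alpha}{\alpha-1},&&\alpha\in(1,\infty],\label{free1}\\
h_\alpha(X_H)&\le h_\alpha(X)+\frac{\alpha}{1-\alpha},&&\alpha\in(0,1).\label{free2}
\end{align}
These are the best constants independent of $n$, even for products of exponentials.
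\end{theorem}

In the ranges of \eqref{free1} and \eqref{free2}, the diagonal cuts only reach $\frac{\alpha}{|\alpha-1|}\log2$ as $n\to\infty$. The ranges of $\alpha$ in Theorem \ref{main} are therefore the largest for which the conclusion holds in all dimensions. Since $C_{2,\infty}=\log3$, we also see that a central cut can increase min-entropy already in the plane.

Theorem \ref{main} gives the constants of \cite[Question 3]{FGR} within the class of exponential distributions on cones. We do not prove the differential entropy bounds for general log-concave vectors.

In Section \ref{sec:red} we deduce Theorem \ref{main} from three hazard rate inequalities for scale mixtures of gamma distributions, collected in Proposition \ref{hazard}. They are linear in the mixing law. In Section \ref{sec:haz} we use localization to reduce them to weighted sums of two gamma variables, and then show that no such sum with unequal weights is a maximizer. Theorem \ref{general} is proved in Section \ref{sec:gen}.

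\medskip
\noindent\textbf{Related work.}
The localization step uses the description of extreme points due to Fradelizi and Gu\'edon \cite{FG}; a related method is used on the line in \cite{FGR}. Distribution functions of sums of gamma variables with non-negative weights were compared by Bock, Diaconis, Huffer and Perlman \cite{BDHP} and by Sz\'ekely and Bakirov \cite{SB}. From that literature we borrow the device of expressing a derivative in the weights through a sum with two additional exponential terms. Here the weights may have either sign, and the functional involves the density as well as the distribution function. Exponential distributions on cones are also extremal for the concentration of information \cite{FMW}.

\section{Central cuts and scale mixtures of gamma distributions}\label{sec:red}

For any log-concave density $f$ and $\alpha\in(0,\infty)\setminus\{1\}$,
\begin{equation}\label{pq}
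h_\alpha(X_H)-h_\alpha(X)=\frac{\log q-\alpha\log p}{1-\alpha},
\qquad p=\int_Hf,\quad q=\frac{\int_Hf^\alpha}{\int f^\alpha}.
\end{equation}
The cases $\alpha=1,\infty$ are obtained as limits. In this section and the next, $n\ge2$ and $G$ is a random variable with density $\gamma$.

\subsection{The gamma distribution}

The functions $\gamma$, $P$, $Q$ and $x\mapsto\int_0^xP$ are log-concave. Since $(t\gamma(t))'=(n-t)\gamma(t)$,
\begin{equation}\label{cond}
\frac{x\gamma(x)}{P(x)}=n-\E[G\mid G\le x],\qquad
\frac{x\gamma(x)}{Q(x)}=\E[G\mid G\ge x]-n .
\end{equation}

\begin{lemma}\label{num}
We have $\frac12<P(n)<0.6$, and $eP(n)<1.57$ if $n\ge3$. For $0<x\le n$,
\[
\frac{x\gamma(x)}{P(x)}>0.9,\qquad \E[x-G\mid G\le x]\le\sqrt{2n/\pi}.
\]
\end{lemma}

\begin{proof}
Indicate the shape parameter by a subscript. Since $P_n=P_{n+1}+\gamma_{n+1}$ and $\gamma_{n+1}$ has its mode at $n$,
\[
P_n(n)-P_{n+1}(n+1)=\gamma_{n+1}(n)-\int_n^{n+1}\gamma_{n+1}>0 .
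\]
Thus $P_n(n)$ decreases, and its limit is $\frac12$ by the central limit theorem. The first claims follow from $P_2(2)=1-3e^{-2}<0.6$ and $P_3(3)=1-\frac{17}2e^{-3}<0.577$.

The sequence $n\gamma_n(n)=n^ne^{-n}/(n-1)!$ is increasing, so it is at least $4e^{-2}>0.54$. By \eqref{cond}, $x\gamma(x)/P(x)$ decreases in $x$, so it exceeds $0.54/0.6$ on $(0,n]$. Finally, $\E[x-G\mid G\le x]=\int_0^xP/P(x)$ is non-decreasing. Its value at $n$ is $n\gamma(n)/P(n)$, which is at most $\sqrt{2n/\pi}$ by Stirling's bound.
\end{proof}

\subsection{Scale mixtures}

Let $\mathcal P$ consist of $\delta_1$ and of all probability laws with mean $1$ that have a density $\phi^{n-2}$ on a compact interval, where $\phi\ge0$ is concave. For $n=2$ these are uniform laws. Equivalently, $\mathcal P$ is the set of $\frac1{n-1}$-concave laws on $\R$ with mean $1$.

Let $\xi$ have its law in $\mathcal P$ and be independent of $G$. Denote by $F$ the distribution function of $G\xi$, and put $\rho=F'$ and $\bar F=1-F$. With the convention $x/\xi=+\infty$ when $\xi\le0$, we have, for $x>0$,
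\begin{equation}\label{mix}
F(x)=\E\,P(x/\xi)\in(0,1),\qquad x\rho(x)=\E\big[(x/\xi)\,\gamma(x/\xi)\big].
\end{equation}
The following proposition is the core of the argument. Its proof is given in Section \ref{sec:haz}.

\begin{proposition}\label{hazard}
Suppose that $\xi$ is not constant. Then, with all functions evaluated at $x$,
\begin{itemize}
\item[(i)] $\rho/\bar F<\gamma/Q$ for $x\ge n$;
\item[(ii)] $\rho/F<\gamma/P$ for $0<x\le n$;
\item[(iii)] $x\rho/F<x\gamma/P+1-P/F$ for $0<x\le n$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{mono}
Suppose that $\xi$ is not constant. Then
\begin{align}
\frac{x\rho}{F}-\log F&<\frac{x\gamma}{P}-\log P,&&0<x\le n,\label{m1}\\
\frac{x\rho}{\bar F}+\log\bar F&<\frac{x\gamma}{Q}+\log Q,&&x\ge n.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
If $F(x)\le P(x)$, then \eqref{m1} follows from (iii) and $1-r\le-\log r$. If $\bar F(x)\le Q(x)$, then \eqref{m2} follows from (i).

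For the other cases, define $I$ on $[0,1]$ by $I(P(t))=t\gamma(t)$ and $I(1)=0$. It is strictly concave, because $I'(P(t))=n-t$. Choose $t$ with $P(t)=F(x)$. By \eqref{mix} and Jensen's inequality,
\[
x\rho(x)<I(F(x))=t\gamma(t).
\]
Let $\Phi_-(x)$ and $\Phi_+(x)$ be the right-hand sides of \eqref{m1} and \eqref{m2}. The left-hand sides are then strictly smaller than $\Phi_-(t)$ and $\Phi_+(t)$. By log-concavity,
\[
\Phi_-'(x)=x(\gamma/P)'(x)\le0,\qquad \Phi_+'(x)=x(\gamma/Q)'(x)\ge0 .
\]
If $F(x)\ge P(x)$, then $t\ge x$ and \eqref{m1} follows. If $\bar F(x)\ge Q(x)$, then $t\le x$ and \eqref{m2} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We treat $\alpha<\infty$ here; the case $\alpha=\infty$ is contained in Section \ref{sec:gen}. By polar integration, $G=\ell(X)$ has density $\gamma$ and is independent of $X/G$, which is uniform on the $(n-1)$-dimensional convex body $C\cap\{\ell=1\}$. The probability density proportional to $f^\alpha$ is that of $X/\alpha$. Hence $q=\PP(X/\alpha\in H)$ in \eqref{pq}.

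Suppose that $0\notin\partial H$. Then $\partial H=\{w=n\}$ for a linear functional $w$ with $\E w(X)=n$. We have $w(X)=G\xi$ with $\xi=w(X/G)$, and the law of $\xi$ lies in $\mathcal P$ by Brunn's theorem. It is constant exactly when $w=\ell$.

\medskip\noindent\emph{The lower bound.}
If $0$ is interior to $H$, then $H=\{w\le n\}$, so $p=F(n)$ and $q=F(\alpha n)$. With $D=\log(F/P)$,
\[
h_\alpha(X_H)-h_\alpha(X)+c_{n,\alpha}=\frac{D(\alpha n)-\alpha D(n)}{1-\alpha},
\]
which is read as $D(n)-nD'(n)$ at $\alpha=1$. This vanishes if $w=\ell$. Otherwise \eqref{m1} says that $D(x)/x$ has negative derivative on $(0,n]$, so the expression is positive.

If $0$ is not interior to $H$, then $H/\alpha\subset H$ for $\alpha\le1$, and so $q\ge p$. By \eqref{pq} and \eqref{gru}, $h_\alpha(X_H)-h_\alpha(X)\ge\log p\ge-1$. On the other hand, concavity of $\log P$ and Lemma \ref{num} give $c_{n,\alpha}\ge c_{n,1}>0.9-\log0.6>1$. So \eqref{lower} is strict.

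\medskip\noindent\emph{The upper bound.}
If $0\notin H$, then $H=\{w\ge n\}$. With $\bar D=\log(\bar F/Q)$,
\[
h_\alpha(X_H)-h_\alpha(X)-C_{n,\alpha}=\frac{\alpha\bar D(n)-\bar D(\alpha n)}{\alpha-1}.
\]
This vanishes if $w=\ell$. Otherwise \eqref{m2} says that $\bar D(x)/x$ has positive derivative on $[n,\infty)$, so the expression is negative, including at $\alpha=1$.

If $0\in H$, then $q\ge p$ for $\alpha\ge1$, and $h_\alpha(X_H)-h_\alpha(X)\le\log p<0$. Since $\log Q$ is concave and vanishes at $0$, we have $C_{n,\alpha}\ge0$, so \eqref{upper} is strict. \qed

\section{Proof of the hazard rate inequalities}\label{sec:haz}

Fix $x$ in the relevant range. In cases (i), (ii) and (iii) respectively, set
\[
c=-\frac{x\gamma(x)}{Q(x)},\qquad c=\frac{x\gamma(x)}{P(x)},\qquad c=\frac{x\gamma(x)}{P(x)}+1,
\]
and let $\Lambda(\xi)=x\rho(x)-cF(x)$. At the constant $\xi=1$, this functional takes the values $-c$, $0$ and $-P(x)$ respectively. Each part of Proposition \ref{hazard} is equivalent to
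\begin{equation}\label{goal}
\Lambda(\xi)<\Lambda(1)\quad\text{for every non-constant $\xi$ with law in $\mathcal P$.}
\end{equation}
By \eqref{mix}, $\Lambda(\xi)=\E\Psi(\xi)$, where $\Psi(s)=-c$ for $s\le0$ and
\[
\Psi(s)=t\gamma(t)-cP(t),\qquad t=x/s,\quad s>0 .
\]
The function $\Psi$ is smooth and bounded on $\R$, and tends to $0$ at $+\infty$. For $s>0$,
\begin{equation}\label{psi}
\Psi''(s)=\frac{t^3\gamma(t)}{x^2}\big[(n+1-t)(n-c-t)-t\big].
\end{equation}
The bracket is a monic quadratic in $t$. Hence $\{\Psi''<0\}$ is an interval, and $\Psi$ is not affine on any subinterval of $(0,\infty)$.

\subsection{Reduction to two gamma variables}

We use the following special case of a theorem of Fradelizi and Gu\'edon.

\begin{lemma}[{\cite[Theorem 1]{FG}}]\label{FG}
Let $n\ge3$, let $J$ be a compact interval and let $g$ be continuous on $J$. Consider the $\frac1{n-1}$-concave probability measures $\mu$ on $J$ with $\int g\,d\mu\ge0$. Every extreme point of their convex hull is a Dirac mass or has a density $\phi^{n-2}$ on an interval, with $\phi$ affine.
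\end{lemma}

Below, $\Gamma_k$ and $\Gamma_k'$ denote independent gamma variables with the indicated shapes.

\begin{lemma}\label{two}
If \eqref{goal} fails, then $\Lambda$ attains its maximum over $\mathcal P$ at some $\xi$ for which $G\xi$ has the law of
\[
W=\theta_1\Gamma_{n_1}+\theta_2\Gamma'_{n_2},
\]
where $\{n_1,n_2\}=\{1,n-1\}$, $n_1\theta_1+n_2\theta_2=n$ and $\theta_1>1>\theta_2$.
\end{lemma}

\begin{proof}
\emph{Existence of a maximizer.} If the support of $\xi$ has length $L$, concavity of $\phi$ bounds the density by $(n-1)/L$. Therefore
\[
\Lambda(\xi)=-c\,\PP(\xi\le1)+o(1)\qquad\text{as }L\to\infty,
\]
uniformly over $\mathcal P$. By \eqref{gru}, the main term is at most $-c(1-1/e)$ in case (i), and at most $-c/e$ in the other two cases. These bounds are strictly below $\Lambda(1)$; in case (iii) this is because $c/e>1.9/e>0.6>P(x)$ by Lemma \ref{num}.

Hence all laws with $\Lambda(\xi)\ge\Lambda(1)$ are supported in one compact interval $J$. The $\frac1{n-1}$-concave laws on $J$ form a weakly compact set, so the maximum is attained. As \eqref{goal} fails, it is attained at a law other than $\delta_1$.

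\medskip\noindent\emph{An affine maximizer.} Let $n\ge3$. Apply Lemma \ref{FG} with $g(s)=s-1$, and let $\mathcal M$ be the closed convex hull of the compact set considered there. By Milman's converse to the Krein--Milman theorem, the extreme points of $\mathcal M$ belong to that set, so they have the form given in the lemma.

The measures of mean $1$ form a face of $\mathcal M$, and those among them that maximize $\int\Psi\,d\mu$ form a smaller face. The extreme points of this face lie in $\mathcal P$, and the face is not $\{\delta_1\}$. So some maximizer has a density $\phi^{n-2}$ on an interval $[a,b]$, with $\phi$ affine and $a<1<b$.

\medskip\noindent\emph{The function $\phi$ vanishes at an endpoint.} Suppose that $\phi(a),\phi(b)>0$. We may then move $a$ and $b$ freely, and replace $\phi$ by $\phi+\beta_0+\beta_1s-\varepsilon s^2$ with small $\beta_0,\beta_1\in\R$ and $\varepsilon\ge0$. The derivatives of the mass and the first moment with respect to $(\beta_0,\beta_1)$ form a positive definite matrix. By Lagrange multipliers, there is an affine function $A$ such that $R=\Psi-A$ satisfies $R(a)=R(b)=0$ and
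\begin{equation}\label{kkt}
\int_a^bR\,\phi^{n-3}\,ds=\int_a^b sR\,\phi^{n-3}\,ds=0,\qquad \int_a^b s^2R\,\phi^{n-3}\,ds\ge0 .
\end{equation}
Since $R$ is not identically zero on $[a,b]$, it takes positive values there. Let $s_1$ and $s_2$ be the infimum and supremum of $\{R>0\}\cap[a,b]$. If $R\ge0$ on $[s_1,s_2]$, then $(s-s_1)(s-s_2)R(s)$ is non-positive on $[a,b]$ and not identically zero, contrary to \eqref{kkt}.

Thus $R$ has the signs $0,+,-,+,0$ at five increasing points. Two applications of the mean value theorem show that $\Psi''=R''$ has the signs $-,+,-$ at three increasing points. This contradicts \eqref{psi}.

\medskip
It follows that $\xi=\theta'Z+\theta''(1-Z)$ for some $\theta'\ne\theta''$, where $Z$ has density $(n-1)s^{n-2}$ on $[0,1]$. For $n=2$, every non-constant $\xi$ already has this form. Finally, $(GZ,G(1-Z))$ has the law of $(\Gamma_{n-1},\Gamma_1')$.
\end{proof}

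\subsection{Unequal weights are not optimal}

Let $W$ be as in Lemma \ref{two}, and let $u$ be the density of $\theta_1\Gamma_{n_1+1}+\theta_2\Gamma'_{n_2+1}$. It is log-concave, and it is smooth and positive on $(0,\infty)$.

\begin{lemma}\label{ode}
On $(0,\infty)$ we have, for $i=1,2$,
\begin{equation}\label{pos}
u+\theta_iu'\ge0,\qquad 0\le F+\theta_i\rho\le1,
\end{equation}
and
\begin{equation}\label{eq}
(n-y)u(y)=\big((\theta_1+\theta_2)y-n\theta_1\theta_2\big)u'(y)+\theta_1\theta_2\,y\,u''(y).
\end{equation}
If $W$ maximizes $\Lambda$, then moreover
\begin{equation}\label{stat}
xu''(x)=cu'(x).
\end{equation}
\end{lemma}

\begin{proof}
Taking Fourier transforms shows that the operator $1+\theta_i\frac d{dy}$ lowers by one the shape of the gamma variable with weight $\theta_i$. So $u+\theta_iu'$ is a density and $F+\theta_i\rho$ is a distribution function, which is \eqref{pos}. For the same reason,
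\[
\rho=u+(\theta_1+\theta_2)u'+\theta_1\theta_2u''.
\]
Raising $n_i$ by one in $W$ produces the density $\rho_i=u+\theta_ju'$, where $\{i,j\}=\{1,2\}$. Size-biasing a gamma variable raises its shape by one, so
\[
y\rho=n_1\theta_1\rho_1+n_2\theta_2\rho_2=nu+n\theta_1\theta_2u',
\qquad \frac{\partial F}{\partial\theta_i}=-n_i\rho_i .
\]
Comparing the two expressions for $\rho$ gives \eqref{eq}.

Moving $(\theta_1,\theta_2)$ in the direction $(1/n_1,-1/n_2)$ keeps the law of $\xi$ in $\mathcal P$. The derivative of $F$ in this direction is $\rho_2-\rho_1=(\theta_1-\theta_2)u'$. That of $\Lambda$ is therefore $(\theta_1-\theta_2)(xu''(x)-cu'(x))$, and \eqref{stat} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hazard}]
Suppose that \eqref{goal} fails, and take the maximizer of Lemma \ref{two}, so that $\Lambda(\xi)\ge\Lambda(1)$. Unless indicated otherwise, functions are evaluated at $x$. Put
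\[
\lambda=\frac cx,\qquad v=\frac{u'}u,\qquad d=c-(n-x),\qquad \kappa=(\theta_1-1)(1-\theta_2)>0 .
\]
By \eqref{cond}, we have $c\le d<0$ in case (i), and $0<d\le c$ in cases (ii) and (iii). So in all cases
\[
0<\frac dc\le1,\qquad \frac{n-x}c\ge0 .
\]
Substituting \eqref{stat} into \eqref{eq} gives
\begin{equation}\label{B}
n-x=Bv,\qquad B:=x(\theta_1+\theta_2)+(c-n)\theta_1\theta_2 .
\end{equation}

\medskip\noindent\emph{Step 1: if $1+\lambda\theta_i\ge0$ for $i=1,2$, then $B/x>(n-x)/c$.}
Rearranging,
\[
\frac Bx-\frac{n-x}c=\kappa+\frac dc\,(1+\lambda\theta_1\theta_2).
\]
This is positive if $1+\lambda\theta_1\theta_2\ge0$. That covers $\lambda<0$, where $\lambda\theta_1\theta_2\ge\lambda\theta_1\ge-1$, and also $\lambda>0$ with $\theta_2\ge0$. Otherwise $\lambda>0$, $\theta_2<0$ and $1+\lambda\theta_1\theta_2<0$. Using $d/c\le1$ and $\lambda\theta_2\ge-1$, the expression is then at least
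\[
\kappa+1-\theta_1=-\theta_2(\theta_1-1)>0 .
\]

\medskip\noindent\emph{Step 2: $v\ne0$.}
If $u'(x)=0$, then $u''(x)=0$ by \eqref{stat}. A critical point of the log-concave function $u$ is a maximum, so also $u'''(x)=0$. Differentiating \eqref{eq} at $y=x$ now gives $u(x)=0$, which is false.

\medskip\noindent\emph{Step 3: $\lambda v<0$.}
Suppose that $\lambda v>0$. Log-concavity gives $uu''\le(u')^2$, which by \eqref{stat} reads $\lambda v\le v^2$. So $\lambda$ lies between $0$ and $v$. By \eqref{pos}, $1+v\theta_i\ge0$, and hence $1+\lambda\theta_i\ge0$ for $i=1,2$. Then \eqref{B} and Step 1 yield the contradiction
\[
\frac{n-x}c=\frac Bx\cdot\frac v\lambda\ge\frac Bx>\frac{n-x}c .
\]

Since $\lambda v<0$, the first equality in this display shows that $B\le0$. By Step 1,
\begin{equation}\label{neg}
1+\lambda\theta_i<0\quad\text{for some }i .
\end{equation}

\medskip\noindent\emph{Step 4: parts (i) and (ii).}
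In case (i) we have $\lambda=-\gamma/Q$, so \eqref{neg} gives $1/\theta_1<\gamma/Q$. By \eqref{pos}, $\rho/\bar F\le1/\theta_1$. Hence $\Lambda(\xi)<\Lambda(1)$, a contradiction.

In cases (ii) and (iii) we have $\lambda>0$. So \eqref{neg} gives $\theta_2=-z$ with $z>0$ and $1/z<\lambda$, while \eqref{pos} gives
\begin{equation}\label{z}
\rho/F\le1/z .
\end{equation}
In case (ii), $\lambda=\gamma/P$, and again $\Lambda(\xi)<\Lambda(1)$. This proves (i) and (ii) for all admissible $x$ and $\xi$.

\medskip\noindent\emph{Step 5: part (iii).}
Here $B\le0$, and $0<-v\le1/\theta_1$ by \eqref{pos}. So \eqref{B} gives $n-x\le-B/\theta_1$, that is,
\[
c\ge\frac nz+n-\frac x{\theta_1}.
\]
In particular $d\ge n/z$. From $n_1\theta_1=n+n_2z$ we get $\theta_1\ge(n+z)/(n-1)$. As $x\le n$ and $z\ge n/d$,
\[
c-\frac xz\ge n\Big(1-\frac1{\theta_1}\Big)\ge\frac{n(1+z)}{n+z}\ge1+\frac{n-1}{1+d}.
\]
By \eqref{cond} and Lemma \ref{num}, $d=1+\E[x-G\mid G\le x]\le1+\sqrt{2n/\pi}$. The assumption $\Lambda(\xi)\ge-P(x)$ and \eqref{z} give $P/F\ge c-x/z$. By part (ii), $P/F$ is increasing on $(0,n]$. Altogether,
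\begin{equation}\label{last}
\frac{P(n)}{F(n)}\ge\frac{P(x)}{F(x)}\ge1+\frac{n-1}{2+\sqrt{2n/\pi}} .
\end{equation}

For $n\ge3$ the right-hand side exceeds $1.59$. But $W$ is log-concave with mean $n$, so $F(n)\ge1/e$ by \eqref{gru}, and the left-hand side is below $1.57$ by Lemma \ref{num}.

For $n=2$ the right-hand side of \eqref{last} exceeds $1.3$. Here $W=(2+z)\Gamma_1-z\Gamma_1'$, and with $s=1/(2+z)\in(0,\frac12)$,
\[
\bar F(2)=\frac{e^{-2s}}{2(1-s)}\le\frac12 .
\]
The left-hand side of \eqref{last} is thus below $1.2$. This contradiction proves (iii).
\end{proof}

\section{Arbitrary log-concave vectors}\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{general}]
Let $V=\log(\|f\|_\infty/f)$ and let $t$ be the essential infimum of $V$ on $H$. Then
\[
h_\infty(X_H)-h_\infty(X)=t+\log\PP(X\in H)\le t+\log\PP(V(X)\ge t).
\]
Fradelizi's inequality $\|f\|_\infty\le e^nf(\E X)$ \cite[Theorem 4]{Fra} gives $t\le n$.

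The function $r(s)=|\{V\le s\}|^{1/n}$ is concave and non-decreasing on $(0,\infty)$. On that half-line, the law of $V(X)$ has a density proportional to $(r(s)/s)^{n-1}r'(s)\gamma(s)$, which is a non-increasing multiple of $\gamma$. Hence $\PP(V(X)\ge t)\le Q(t)$, and
\[
h_\infty(X_H)-h_\infty(X)\le\log\big(e^tQ(t)\big)=\log\sum_{k=0}^{n-1}\frac{t^k}{k!}\le C_{n,\infty}.
\]
This proves \eqref{minent}. If $X$ is exponential on a cone, equality holds for $H=\{\ell\ge n\}$. Since $\E X$ is interior to the cone, every other central half-space has $t<n$, and the inequality is then strict for $n\ge2$. This also completes the proof of Theorem \ref{main}.

Inequalities \eqref{free1} and \eqref{free2} follow from \eqref{pq}, because $q\le1$ and $p\ge1/e$. To see that the constants are optimal, let $X=(E_1,\dots,E_n)$ have independent standard exponential coordinates, put $z=n^{3/4}$, and set
\[
W_\pm=\frac{n\pm z}{n-1}\,(E_1+\dots+E_{n-1})\mp zE_n .
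\]
Both variables have mean $n$. As $n\to\infty$, $(W_\pm-n)/z$ converges in law to $\pm(1-E_1)$, and $W_\pm/n\to1$ in probability.

For $H=\{W_+\le n\}$ and $1<\alpha<\infty$, we get $p\to1/e$ and $q=\PP(W_+\le\alpha n)\to1$. For $\alpha=\infty$, the same half-space contains the mode, so the entropy difference is $\log p\to-1$. For $H=\{W_-\ge n\}$ and $\alpha<1$, we again get $p\to1/e$ and $q\to1$. By \eqref{pq}, equality in \eqref{free1} and \eqref{free2} is reached in the limit.
\end{proof}

\end{document}
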